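\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thintro}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{The exact range of the Bernstein-Gelfand-Gelfand resolution\\
and of Kostant's theorem over ${\bf Z}_{(p)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
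\maketitle

\section*{Introduction}

Fix a prime $p$ and put $A=\ZZ_{(p)}$, $k=\mathbb F_p$. Let
$G\supseteq P\supseteq B\supseteq T$ be a split reductive group over $\ZZ$, a
parabolic subgroup, a Borel subgroup and a maximal torus. We write $X$, $X^+$,
$R$, $R^+$, $\Delta$, $W$, $\rho$ for the weights, dominant weights, roots,
positive roots, simple roots, Weyl group and half-sum of the positive roots,
and $w\cdot\lambda=w(\lambda+\rho)-\rho$. A subscript $L$ refers to the Levi
subgroup $L\supseteq T$ of $P$. Let $W^L$ be the set of $w\in W$ with
$wX^+\subseteq X_L^+$, and $W^L(i)$ its subset of elements of length $i$. Let
$\fg$, $\fp$ and $\fn$ be the Lie algebras over $A$ of $G$, of $P$, and of the
unipotent radical $U_P^-$ of the opposite parabolic subgroup.

For $\lambda\in X^+$ and $\xi\in X_L^+$, denote by $V(\lambda)$ and $V^L(\xi)$
the Weyl modules of $G$ and $L$ over $A$. The generalized Verma modules for the
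enveloping algebra and for the distribution algebra are
\[
M(\xi)=U(\fg)\otimes_{U(\fp)}V^L(\xi),\qquad
\mathcal M(\xi)=\Dist(G_A)\otimes_{\Dist(P_A)}V^L(\xi).
\]
A weight $\lambda\in X^+$ is \emph{$p$-small} if
$\langle\lambda+\rho,\alpha^\vee\rangle\le p$ for every $\alpha\in R^+$.

For $p$-small $\lambda$, Polo and Tilouine \cite{PT} obtained versions over $A$
of the theorems of Bernstein-Gelfand-Gelfand \cite{BGG}, Lepowsky \cite{Le} and
Kostant \cite{Ko}. These are statements (ii) and (iii) below. We show that the
filtrations in their resolution can be replaced by direct sums, and we
determine all $G$, $P$, $\lambda$ and $p$ for which these statements are true.

Let $v$ be the $p$-adic valuation and $\sg(w)=(-1)^{\ell(w)}$. For
$\lambda\in X^+$ and $\beta\in R$, put $\nu=\lambda+\rho$ and
\[
F_\beta=\sum_{w\in W}\sg(w)\sum_{0<n<\langle w\nu,\beta^\vee\rangle}
v(n)\,e^{w\nu-n\beta},\qquad
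\Theta=\sum_{\beta\in R^+\setminus R_L}F_\beta .
\]

\begin{thintro}\label{T1}
For every $\lambda\in X^+$ and every prime $p$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $V(\lambda)$ has a $U(\fg)$-resolution $D_\bullet$ with
$D_i\cong\bigoplus_{w\in W^L(i)}M(w\cdot\lambda)$ for all $i$.
\item[\rm(ii)] $V(\lambda)$ has a $U(\fg)$-resolution $D_\bullet$ in which each
$D_i$ has a filtration with quotients $M(w\cdot\lambda)$, $w\in W^L(i)$, each
occurring once.
\item[\rm(iii)] $H_i(\fn,V(\lambda))\cong\bigoplus_{w\in W^L(i)}V^L(w\cdot\lambda)$
as $L$-modules, for all $i$.
\item[\rm(iv)] $H_i(\fn,V_k(\lambda))\cong\bigoplus_{w\in W^L(i)}V_k^L(w\cdot\lambda)$
as $L$-modules, for all $i$.
\item[\rm(v)] $\Theta=0$.
\end{itemize}
\end{thintro}

These conditions hold if and only if they hold for each irreducible component
of $R$, and they are trivially true if $P=G$. To list the remaining cases we
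use the numbering and coordinates of \cite{Bki}, and denote by $P_i$ the maximal
parabolic subgroup attached to $\alpha_i$. In types $B_r$, $C_r$ ($r\ge2$) and
$D_r$ ($r\ge4$), write
\[
\nu=(a_1,\dots,a_{r-1},\pm a_r),\quad a_1>\dots>a_r\ge0,\qquad
S=\{\pm a_1,\dots,\pm a_r\}.
\]
Let $S^\circ=S\cup\{0\}$ in types $B$ and $C$, and $S^\circ=S$ in type $D$. We
call $\lambda$ \emph{periodic} if $(S+p\ZZ)\cap[-a_1,a_1]\subseteq S^\circ$.

\begin{thintro}\label{T2}
Let $R$ be irreducible, with Coxeter number $h$, and let $P\ne G$. The
conditions of Theorem \ref{T1} hold if and only if, up to an isomorphism of
Dynkin diagrams, one is in one of the following cases.
\begin{itemize}
\item[\rm(a)] $\lambda$ is $p$-small.
\item[\rm(b)] $\fn$ is abelian, $p\ge h-1$, and
$\langle\nu,\alpha^\vee\rangle=p$ for all $\alpha\in\Delta$.
\item[\rm(c)] $R=A_{r-1}$, $P=P_1$, and the partition
$(\lambda_1-\lambda_r,\dots,\lambda_1-\lambda_2)$ is a $p$-core.
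\item[\rm(d)] $P=P_1$, $p$ is odd, $\lambda$ is periodic, and one of the
following holds:
\begin{itemize}
\item[] $R=B_r$ and $p/2\in S$;
\item[] $R=C_r$ and $p\nmid a_2\cdots a_r$;
\item[] $R=D_r$ and $0\in S$;
\item[] $R=D_r$, $a_1<p$ and $p/2\notin S$.
\end{itemize}
\item[\rm(e)] $R=D_r$, $P=P_r$, $a_1=p$, $a_r=0$ and $a_2+a_3\le p$.
\item[\rm(f)] $(R,p)$ is $(B_2,2)$ or $(G_2,3)$, $R_L=\{\pm\alpha\}$ for the
short simple root $\alpha$, and $\lambda$ is $p-1$ times the corresponding
fundamental weight.
\end{itemize}
\end{thintro}

So $p$-smallness is the exact hypothesis when $P$ is not maximal, and for all
proper $P$ in types $E_8$ and $F_4$. On the other hand, (c) and (d) contain, for
a fixed odd $p$, examples of arbitrarily large rank.

The link between $\Theta$ and homology is a sum formula. For any $\lambda$, the
right-hand side of (iii) embeds canonically in the left-hand side, with a
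cokernel $Q_i$ of finite length (see \ref{kostant}). Define $\ch Q_i$ using the
lengths of the weight spaces. In Section 2 we prove the following.

\begin{thintro}\label{T3}
For every $\lambda\in X^+$ and every prime $p$,
\[
e^\rho\prod_{\alpha\in R_L^+}(1-e^{-\alpha})\cdot\sum_i(-1)^i\ch Q_i=\Theta .
\]
\end{thintro}

In Section 3 we solve the equation $\Theta=0$. The resolutions are constructed
in Sections 4 and 5. Section 4 also gives the next result. It is proved in
\cite[\S\,4.2]{PT} for abelian $\fn$, and the general case is left open there.

\begin{thintro}\label{T4}
Let $P$ be arbitrary and $\lambda$ be $p$-small. Then the standard complex
\[
\Dist(G_A)\otimes_{\Dist(P_A)}\bigl(\Lambda^\bullet(\fg/\fp)\otimes V(\lambda)\bigr)
\]
has a direct summand subcomplex whose term of degree $i$ is isomorphic to
$\bigoplus_{w\in W^L(i)}\mathcal M(w\cdot\lambda)$.
\end{thintro}

Let us indicate the relation to other work. Kostant's formula modulo $p$ in the
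lowest alcove goes back to Friedlander and Parshall \cite{FP}. In \cite{UGA} it
is proved for $p$-small weights and shown to fail for $P=B$, $\lambda=0$ and
$p<h-1$. The results of \cite{PT} are developed further, still for $p$-small
weights, in \cite{LP} and \cite{KP}. Outside the lowest alcove, Ortiz \cite{Or}
constructs BGG decompositions with additional terms for $GL_3$ and $GSp_4$.
Over $\QQ$, the resolutions of case (c) are among the pure resolutions of
\cite{EFW}.

Two ideas used below come from elsewhere. Section 2 uses the classical
computation of a Reidemeister torsion from a Laplacian; for other relations
between torsion and Jantzen's sum formula, see \cite{KK} and \cite{Ku}. The use
in \ref{split} of a second, $P$-equivariant differential is adapted from the
construction of BGG sequences in differential geometry \cite{CSS,CD}.

Theorem \ref{T2} concerns the statements of \cite{PT}, which involve Weyl
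modules. We do not classify the cases where $H_*(\fn,V(\lambda))$ is merely
torsion-free, and we do not claim that the range in Theorem \ref{T4} is optimal.

\section{Notation and preliminaries}

\subsection{}\label{notation}
We write $V=V(\lambda)$ and $m_\alpha=\langle\nu,\alpha^\vee\rangle$. Subscripts
$k$ and $\QQ$ denote extension of scalars, and $\tau$ denotes contravariant
duality. Fix a $W$-invariant scalar product on $X\otimes\RR$, rational on $X$.
The stabilizer in $W$ of a vector $x$ is denoted by $W_x$. Choose a dominant
vector $\eta$ such that $R_L$ is the set of roots orthogonal to $\eta$. The
\emph{level} of a weight $\xi$ is $(\xi+\rho,\eta)$. Every $L$-module is graded
by level, and $\fn$ lowers the level.

The modules $M(\xi)=U(\fn)\otimes V^L(\xi)$ and
$\mathcal M(\xi)=\Dist(U^-_P)\otimes V^L(\xi)$ are lattices in $M_\QQ(\xi)$, and
a map between torsion-free modules is equivariant as soon as it is so over
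$\QQ$. Hence the complexes that we construct depend only on $R$, $R_L$, $p$ and
the $m_\alpha$, and we may choose $G$ freely among the groups with root system
$R$. For reducible $R$ they are obtained by taking tensor products over the
components. We write $\nu=p\rho$ to mean that $m_\alpha=p$ for all
$\alpha\in\Delta$.

\subsection{The modules $Q_i$.}\label{kostant}
Let $C_\bullet=\Lambda^\bullet(\fn)\otimes V$ be the Chevalley-Eilenberg
complex, and $H_i$ its homology. We use the following results of Kostant
\cite[\S\,5]{Ko}. Every weight $\xi$ of $C_\bullet$ satisfies
$\xi+\rho\in\conv(W\nu)$, so that $|\xi+\rho|<|\nu|$ unless
$\xi\in W\cdot\lambda$. For $w\in W^L$, the weight $w\cdot\lambda$ has
multiplicity one in $C_\bullet$, and occurs in degree $\ell(w)$. Finally, if
$\fu$ is the nilradical of $\fp$, then
\[
H_i(\fn,V_\QQ)\cong\bigoplus_{w\in W^L(i)}V_\QQ^L(w\cdot\lambda)\cong H^i(\fu,V_\QQ).
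\]

Thus a generator of the $w\cdot\lambda$-weight space of $C_\bullet$ is a cycle
and a highest weight vector for $L$, and it generates a copy of
$V^L(w\cdot\lambda)$. The sum of these copies is a subcomplex $K_\bullet$ with
zero differential, and $K_i=\bigoplus_{w\in W^L(i)}V^L(w\cdot\lambda)$. The map
$K_i\to H_i$ is bijective over $\QQ$, hence injective. We set
\[
Q_i=H_i/K_i=H_i(C_\bullet/K_\bullet),\qquad Q=\bigoplus\nolimits_i Q_i .
\]
This $L$-module has finite length, and none of its $L$-dominant weights lies in
$W\cdot\lambda$. It vanishes if and only if each $H_i$ is generated, as an
$L$-module, by its weight spaces of weights $w\cdot\lambda$, $w\in W^L(i)$.

\begin{lem}
One has {\rm(i)} $\Rightarrow$ {\rm(ii)} $\Rightarrow$ $(Q=0)$, and each of
{\rm(iii)}, {\rm(iv)} is equivalent to $Q=0$.
\end{lem}

\begin{proof}
Assume (ii). The $D_i$ are free over $U(\fn)$, so $D_\bullet/\fn D_\bullet$
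computes $H_\bullet$. Its terms are $A$-free and have the same ranks as the
$H_i$, so its differential is zero. Hence $H_i$ has a filtration with quotients
$V^L(w\cdot\lambda)$. This is a filtration of $\mathrm{Lie}(L)$-modules with
torsion-free quotients, hence one of $L$-modules. Therefore $Q=0$.

Clearly $Q=0$ implies (iii), which implies (iv). If (iv) holds, the $H_i$ are
torsion-free by comparison of dimensions, so $H_i\otimes k=H_i(\fn,V_k)$. Then
$Q=0$ by Nakayama's lemma.
\end{proof}

\section{The sum formula}

\subsection{}\label{torsion}
For a bounded complex $Y$ of $A$-modules with homology of finite length, let
$\chi(Y)=\sum(-1)^i\,\mathrm{length}\,H_i(Y)$.

\begin{lem}
Let $(Y,d)$ be a bounded complex of free $A$-modules of finite rank. Suppose
that each $Y_i\otimes\QQ$ has a positive definite rational form, and that
$dd^*+d^*d$ is a scalar $c\ne0$. If $\det Y_i$ is the Gram determinant of a
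basis of $Y_i$, then
\[
2\chi(Y)=-\sum_i(-1)^i\bigl(i\,v(c)\rk Y_i+v(\det Y_i)\bigr).
\]
\end{lem}

\begin{proof}
The complex is exact over $\QQ$. Let $B_i\subseteq Z_i$ be the boundaries and
cycles, $r_i$ their common rank, and $z_i=v(\det Z_i)$. Then
$v(\det B_i)=z_i+2\,\mathrm{length}\,H_i(Y)$. Identify $Y_i/Z_i$ with its
orthogonal projection to $Z_i^\perp$. The isomorphism $d:Y_i/Z_i\to B_{i-1}$
multiplies the form by $c$. Hence
\[
v(\det Y_i)=z_i+z_{i-1}+2\,\mathrm{length}\,H_{i-1}(Y)-r_{i-1}v(c).
\]
Take the alternating sum, and note that $\rk Y_i=r_i+r_{i-1}$ gives
$\sum(-1)^ii\rk Y_i=-\sum(-1)^ir_i$.
\end{proof}

\subsection{The case $P=B$.}\label{borel}
Give $V_\QQ$ the contravariant form for which the generator of $V$ has norm
$1$. Give $\fn_\QQ$ the form for which the Chevalley vectors $X_{-\beta}$ are
orthogonal, of square norm $2/(\beta,\beta)$. By \cite[Th.\,5.7]{Ko}, the
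Laplacian acts on the weight space $(C_\bullet)_{x-\rho}$ by
$c=(|\nu|^2-|x|^2)/2$. Put $D=e^\rho\prod_{\alpha>0}(1-e^{-\alpha})$.

Neither side of Theorem \ref{T3} involves $e^x$ for $x\in W\nu$, so let
$x\notin W\nu$. The complex $C_\bullet$ is the orthogonal sum of the modules
$(\bigwedge_{\beta\in I}X_{-\beta})\otimes V_\mu$, for $I\subseteq R^+$ and
$\mu\in X$. By Lemma \ref{torsion}, $2\chi((C_\bullet)_{x-\rho})$ is therefore
the coefficient of $e^x$ in
\[
\sum_{\beta>0}v\Bigl(\frac{2c}{(\beta,\beta)}\Bigr)
\frac{e^{-\beta}}{1-e^{-\beta}}\,D\ch V\;-\;D\sum_\mu v(\det V_\mu)e^\mu .
\tag{1}
\]
Write $m=\langle w\nu,\beta^\vee\rangle$. Pairing $w$ with $s_\beta w$ in Weyl's
formula gives
\[
\frac{e^{-\beta}}{1-e^{-\beta}}\,D\ch V=
\sum_{w\in W}\sg(w)\sum_{0<n\le m}e^{w\nu-n\beta}. \tag{2}
\]
For $x=w\nu-n\beta$ one has $2c/(\beta,\beta)=n(m-n)$ and
$x=s_\beta w\nu+(m-n)\beta$. Since $v(n(m-n))=v(n)+v(m-n)$, the first term of
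(1) contributes the coefficient of $e^x$ in $\sum_{\beta>0}(F_\beta-F_{-\beta})$.

Jantzen's sum formula \cite[II.8.17--19]{Ja}, which is valid for all $p$, reads
\[
-D\sum_\mu v(\det V_\mu)e^\mu
=\sum_{\alpha>0}\ \sum_{0<n<m_\alpha}v(n)\sum_{w\in W}\sg(w)e^{w(\nu-n\alpha)}
=\sum_{\beta>0}(F_\beta+F_{-\beta}).
\]
Adding the two contributions proves Theorem \ref{T3} for $P=B$.

\subsection{The general case.}
Again, neither side of Theorem \ref{T3} involves $e^x$ for $x\in W\nu$. Indeed,
$\ch Q_i$ is a combination of Weyl characters of $L$ whose highest weights
satisfy $|\xi+\rho|<|\nu|$.

Let $\fn_L$ be spanned by the negative root vectors of $L$. Applying the
Chevalley-Eilenberg construction for $\fn_L$ and taking total complexes, we get
an exact sequence
\[
0\to\Lambda(\fn_L)\otimes K_\bullet\to\Lambda(\fn_L)\otimes C_\bullet
\to\Lambda(\fn_L)\otimes(C_\bullet/K_\bullet)\to0 .
\]
The middle term is the complex of \ref{borel}. In weight $x-\rho$, for
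$x\notin W\nu$, all three complexes have homology of finite length. The value
of $\chi$ on the third is the coefficient of $e^x$ in the left-hand side of
Theorem \ref{T3}. On the second it is the coefficient in
$\sum_{\beta>0}F_\beta$. For the first, apply \ref{borel} to $L$ and to each
$w\cdot\lambda$, $w\in W^L$. Since $W=W_LW^L$ and $W_L$ fixes $\rho-\rho_L$, we
obtain the coefficient in $\sum_{\beta\in R_L^+}F_\beta$. Theorem \ref{T3}
follows from the additivity of $\chi$.

\section{The equation $\Theta=0$}

\subsection{}\label{list}
The object of this section is the following result.

\begin{prop}
Let $R$ be irreducible and $P\ne G$. If $\Theta=0$, one of {\rm(a)--(f)} holds.
Conversely, $\Theta=0$ in cases {\rm(b), (c), (d)} and {\rm(f)}.
\end{prop}

Define $\sg$ on $X\otimes\RR$ by $\sg(w\nu)=\sg(w)$ and $\sg=0$ outside $W\nu$.
For $|x|<|\nu|$, the coefficient of $e^x$ in $F_\beta$ is
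\[
g_x(\beta)=\sum_{n\ge1}v(n)\sg(x+n\beta).
\]
At most one $n$ contributes, and $g_{wx}(w\beta)=\sg(w)g_x(\beta)$. Give the
real functions on $R$ their standard scalar product. For a vector $y$, let $f_y$
be the characteristic function of $\{\beta\mid(\beta,y)>0\}$, and let
$\mathcal F$ be the span of the $f_y$, $y\in W\eta$. Then
\[
\Theta=0\iff\text{every $g_x$ is orthogonal to $\mathcal F$.}
\]

By a \emph{pair} we mean $(\alpha,n)$ with $\alpha\in R^+$, $p\mid n$ and
$0<n<m_\alpha$. Thus $\lambda$ is $p$-small if and only if there is no pair. We
put $n'=m_\alpha-n$ and
\[
q(\alpha,n)=|\nu|^2-|\nu-n\alpha|^2=nn'(\alpha,\alpha).
\]
If $\delta_\beta$ denotes the characteristic function of $\{\beta\}$, then
\[
g_x=\sum\sg(w)v(n)\,\delta_{w\alpha}, \tag{3}
\]
summed over the pairs $(\alpha,n)$ and the $w\in W$ with $w(\nu-n\alpha)=x$.
For $x=\nu-n\alpha$,
\[
g_x(\alpha)=v(n)>0,\qquad g_x(-\alpha)=-v(n')\le0. \tag{4}
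\]
In particular, \emph{if $\Theta=0$ and $\mathcal F$ contains all odd functions,
then $\lambda$ is $p$-small.}

\subsection{Restriction to Levi subsystems.}\label{levi}
\begin{lem}
Let $J\subseteq\Delta$, and let $R_J$ be the subsystem it generates. If all the
$g_x$ are orthogonal to a function $f$, then the analogous functions for $R_J$
and $\lambda$ are orthogonal to $f|_{R_J}$.
\end{lem}

\begin{proof}
The affine space $\nu+\RR J$ meets $\conv(W\nu)$ in a face, with vertices
$W_J\nu$. Let $x\in\nu+\RR J$. If $x=w\nu-n\beta$ with
$0<n<\langle w\nu,\beta^\vee\rangle$, then $x$ is interior to the segment
$[w\nu,s_\beta w\nu]$. This segment must lie in the face, so $w\in W_J$ and
$\beta\in R_J$. Hence $g_x$ is the extension by zero of the corresponding
function for $R_J$.
\end{proof}

In particular, the condition $\Theta=0$ passes to the components of $R$.
\emph{For the rest of this section, $R$ is irreducible and $P\ne G$.} Any root is
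then positive on some conjugate of $\eta$. Taking $|J|=1$, we see that
$\Theta=0$ implies
\[
m_\alpha\le p\quad\text{for all }\alpha\in\Delta. \tag{5}
\]

\subsection{}\label{steinberg}
\begin{lem}
If $\fn$ is abelian, $\Theta$ vanishes for $\nu=p\rho$ if and only if it
vanishes for $\nu=\rho$. In particular, $\Theta=0$ in case {\rm(b)}.
\end{lem}

\begin{proof}
The sum for $p\rho$ is obtained from the sum for $\rho$ by replacing $v(n)$ by
$1+v(n)$ and multiplying the exponents by $p$. So we must show that the sum for
$\rho$ vanishes when $v(n)$ is replaced by $1$. By (2), the resulting sum is the
part supported outside $W\rho$ of
\[
D\sum_{\beta\in R^+\setminus R_L}\frac{e^{-\beta}}{1-e^{-\beta}}
=-e^\rho\prod_{\alpha\in R_L^+}(1-e^{-\alpha})\sum_i(-1)^i\,i\ch\Lambda^i(\fn).
\]
Since $\Lambda^i(\fn_\QQ)=H_i(\fn,\QQ)$, Kostant's theorem shows that this is
supported on $W\rho$. Finally, $p\ge h-1$ means that there is no pair for
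$\nu=\rho$.
\end{proof}

\subsection{Odd functions.}\label{odd}
Call a pair $(\alpha,n)$ \emph{isolated} if all pairs with the same value of $q$
have root $\alpha$. Let $\Omega$ denote a $W$-orbit in $R$.

\begin{lem}
{\rm a)} Suppose that $R$ is not of type $A$ and that $\Theta=0$. If $g_x$ is
supported on $\Omega$, then $\sum g_x(\beta)\beta=0$. Moreover, there is no
isolated pair with $|W_{\nu-n\alpha}|\le2$.

{\rm b)} Suppose that $R$ has type $D$, $E$ or $F_4$, and that $\Omega$ contains
roots $\beta_1,\beta_2,\beta_1+\beta_2$ which are positive on $\eta$. Then
$\mathcal F$ contains the space $N_\Omega$ of odd functions supported on
$\Omega$ and orthogonal to the linear forms. In types $D$ and $E$ it contains
all odd functions.

{\rm c)} In types $D$ and $E$, $\mathcal F$ contains the even and odd parts of
$f_\eta$.
\end{lem}

\begin{proof}
a) Outside type $A$, the stabilizer of a root $\beta$ fixes only the line
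$\RR\beta$ in $\RR R$. Hence, for $\zeta\in\RR R$, the function
$\sum_w(\zeta,w\eta)f_{w\eta}$ is on $\Omega$ a positive multiple of
$\beta\mapsto(\zeta,\beta)$. This gives the first assertion. For an isolated pair
and $x=\nu-n\alpha$, only $(\alpha,n)$ and $(\alpha,n')$ can contribute to (3).
So $\sum g_x(\beta)\beta$ is a positive multiple of
$\sum_{u\in W_x}\sg(u)u\alpha$. If $|W_x|\le2$ this is non-zero, since a
reflection fixing $x$ and $\alpha$ would fix $\nu$.

b), c) Let $\theta\in\Omega$. In these types $W_\theta$ is transitive on
$\Omega_1=\{\beta\in\Omega\mid\langle\beta,\theta^\vee\rangle=1\}$. The spaces of
even and of odd functions on $\Omega$ are induced from characters of
$W_\theta\times\langle s_\theta\rangle$ which are trivial on $W_\theta$.

An odd $W_\theta$-invariant function $f$ vanishes on the roots orthogonal to
$\theta$, so it is determined by its values at $\theta$ and on $\Omega_1$. If it
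is also $s_\theta$-invariant, it is zero: indeed $f(\theta)=f(-\theta)$, and for
$\beta\in\Omega_1$ one has $f(\beta)=-f(\theta-\beta)=-f(\beta)$. By Frobenius
reciprocity, the even and odd functions have no common constituent, which proves
c). Likewise, the odd functions have at most two irreducible constituents, and
these are not isomorphic. They are therefore the linear forms and $N_\Omega$.

In type $F_4$ the two modules $N_\Omega$ are not isomorphic, since a long
reflection has traces $0$ and $4$ on them. Also $-1\in W$, so $\mathcal F$
contains the odd part of $f_\eta$. In all cases this odd part takes the value
$1/2$ at $\beta_1$, $\beta_2$ and $\beta_1+\beta_2$, so it has a non-zero
component in $N_\Omega$. It is also not orthogonal to the linear form
$(\cdot,\eta)$. This proves b).
\end{proof}

Thus, in types $D$ and $E$ with $\fn$ non-abelian, $\Theta=0$ implies (a).

\subsection{Type $A$.}\label{typeA}
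Here let $\nu=(a_1,\dots,a_r)$ and $S=\{a_1,\dots,a_r\}$. For a pair
$(\eps_i-\eps_j,n)$, put $x=\nu-n(\eps_i-\eps_j)$, $c=a_i-n$ and $d=a_j+n$. The
multiset of coordinates of $x$ determines $a_i$, $a_j$ and $\{c,d\}$. So only
this root, with $n$ or $n'$, contributes to (3).

Let $i'$ and $j'$ be the indices with $a_{i'}=c$ and $a_{j'}=d$, when they
exist. Let $\phi(s,t)$ be $v(n)$, $0$ or $-v(n')$ according as $s>t$, $s=t$ or
$s<t$. Unless $c=d\in S$, formula (3) gives
\[
\langle g_x,f_y\rangle=\phi(y_i,y_j)-\phi(y_{i'},y_j)-\phi(y_i,y_{j'})+\phi(y_{i'},y_{j'}),
\tag{6}
\]
where the terms with a missing index are omitted. If $c=d\in S$, then
$\langle g_x,f_y\rangle\ne0$ exactly when $y_i,y_j,y_{i'}$ are distinct.

\emph{Suppose that $\eta=\eps_1$.} If $d\notin S$ for some pair, then
$y=\eps_i$ gives the value $v(n)\neq0$. If $d\in S$ for all pairs, then
$v(n')=0$ whenever $c\notin S$, and all the above products vanish. So
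$\Theta=0$ if and only if
\[
b\in S,\ b+p\le a_1\ \Longrightarrow\ b+p\in S. \tag{7}
\]
The numbers $a_1-a_i$ form a set of $\beta$-numbers for the partition in (c), and
(7) says that this partition is a $p$-core. The case $P=P_{r-1}$ is symmetric.

\emph{For the other $P$}, the coordinates of $\eta$ take at least three values,
or take two values at least twice each. Assume that $\Theta=0$ and that there is
a pair. If $i'$ or $j'$ is missing, we can choose $y\in W\eta$ with
$y_{j'}\ge y_i>y_j\ge y_{i'}$ (missing terms omitted), and then (6) is positive.
So $c,d\in S$ for every pair.

If $\eta$ takes at least three values, we must have $c\ne d$. Choose coordinates
$t_1\ge t_2\ge t_3\ge t_4$ of $\eta$ taking at least three values. Assign them to
$(y_{j'},y_i,y_j,y_{i'})$ if $t_2>t_3$, and to $(y_i,y_{i'},y_j,y_{j'})$ if
$t_2=t_3$. In both cases (6) is at least $v(n)$, a contradiction.

If $\eta$ takes two values and $c\neq d$, the choice $y_i=y_{j'}>y_j=y_{i'}$ gives
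$v(n)=v(n')$. This also holds if $c=d$. So every difference $a_i-a_j>p$ is
divisible by $p$, and $a_1-a_r\ge2p$. Each $a_i$ is at distance $>p$ from $a_1$
or from $a_r$, or at distance $p$ from both. Hence all the $a_i$ are congruent,
and $\nu=p\rho$ by (5). By Lemma \ref{steinberg}, $\Theta$ then vanishes for
$\nu=\rho$. Since $\rho\neq p\rho$, what we have just shown forces the weight
$0$ to be $p$-small. This is case (b).

\subsection{Types $B$, $C$, $D$ with $P=P_1$.}\label{vector}
Put $\kappa=-1$ in types $B$ and $C$. In type $D$, put $\kappa=1$ if $0\in S$ and
$\kappa=0$ otherwise. Changing the sign of one coordinate of a point of $W\nu$
multiplies $\sg$ by $\kappa$.

Call $(a,b,n)$ a \emph{triple} if $a,b\in S$, $|a|\ne|b|$, $p\mid n$ and
$0<n<a-b$. Put $n'=a-b-n$, $c=a-n$ and $d=b+n$. Choose a point
$(a,b,x_3,\dots,x_r)\in W\nu$, of sign $\sigma$, and let
$x=(c,d,x_3,\dots,x_r)$. Then
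\[
g_x(\eps_1-\eps_2)=\sigma v(n),\qquad g_x(\eps_2-\eps_1)=-\sigma v(n'). \tag{8}
\]
A point of $W\nu$ on the line $x+\RR(\eps_1+\eps_2)$ begins with a signed
permutation of $(a,b)$. As $|c-d|<a-b$, this forces
$c-d=\pm(a+b)=\pm(c+d)$. Hence
\[
\begin{aligned}
&g_x(\pm(\eps_1+\eps_2))=0&&\text{if }cd\ne0,\\
&g_x(s\beta)=\kappa\, g_x(\beta)\ \text{ for }\beta=\pm(\eps_1-\eps_2)&&\text{if }cd=0,
\end{aligned}\tag{9}
\]
where $s$ is the sign change of whichever of the first two coordinates of $x$ is
zero.

Now let $\eta=\eps_1$, and let $t(x)=\langle g_x,f_{\eps_1}\rangle$ be the
coefficient of $e^x$ in $\Theta$. As $t$ is anti-invariant under $W_L$, we need
only consider the $x$ for which $|x_2|,\dots,|x_r|$ are distinct, and non-zero in
types $B$ and $C$. There are two kinds of such points.

\emph{First kind: some $x_j$, $j\ge2$, is not in $S$.} If some root contributes
to $t(x)$, then up to $W_L$ the point $x$ comes from a triple with
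$d\notin S^\circ$. For such a triple only $\eps_1\pm\eps_2$ can contribute. By (8)
and (9), $\sigma t(x)$ equals $v(n)$ if $c\ne0$, and $v(n)-\kappa v(n')$ if
$c=0$. This can vanish only if $\kappa=1$, $c=0$ and $p\mid n'$. In that case
$p$ divides $a$, $b$ and $d$, and $(\max(a,-b),0,|d|)$ is another triple, which
gives a non-zero value. So $t$ vanishes on all points of the first kind if and
only if
\[
b+n\in S^\circ\quad\text{for every triple }(a,b,n). \tag{10}
\]

Periodic weights satisfy (10). Conversely, \emph{conditions {\rm(5)}, {\rm(10)}
and $a_1+a_2>p$ imply that $\lambda$ is periodic.} Indeed, let $d=b+n$ with
$b\in S$, $p\mid n$ and $|d|<a_1$. By symmetry we may take $n>0$. If $b\ne-a_1$,
apply (10) with $a=a_1$. If $b=-a_1$ and $d<a_2$, apply it with $a=a_2$. There
remains the case $b=-a_1$, $a_2<d<a_1$. Then $-a_1<d-p<a_2$, so
$d-p\in S^\circ$. If $d-p\in S$, we are back in the first case. Otherwise $d=p$
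and $p\mid a_1$, so $a_1\ge2p>a_2+p$, contrary to (5).

\emph{Second kind: $\{|x_2|,\dots,|x_r|\}=\{a_1,\dots,a_r\}\setminus\{a\}$.}
Write $x_1=a-2e$, with $e\in\frac12\ZZ$ and $0<e<a$. Let
$\sigma^\pm=\sg(\pm a,x_2,\dots,x_r)$. Put $v_0(e)=v(e)$ if $e\in\ZZ$, and
$v_0(e)=0$ otherwise. For $(\beta,\eps_1)>0$ and $n>0$, the point $x+n\beta$ can
lie in $W\nu$ only in the following ways.
\begin{itemize}
\item $\beta=\eps_1$ and $n=2e$, or $\beta=2\eps_1$ and $n=e$. The sign is
$\sigma^+$.
\item $|x_j|=e$, $n=2e$, and $(x_1,x_j)$ becomes $(a,-x_j)$. The sign is
$\sigma^-$.
\item $|x_j|=a-e$, $n=e$, and $(x_1,x_j)$ becomes $(|x_j|,\,ax_j/|x_j|)$. The
sign is $-\sigma^+$.
\end{itemize}
Assume (10). If $e\in p\ZZ$, then (10) with $b=-a$ gives $a-e\in S$. Writing
$1_S$ for the characteristic function of $S$, we obtain
\[
t(x)=\begin{cases}
\sigma^+\bigl(v(2e)-v_0(e)-1_S(e)v(2e)\bigr)&\text{in type }B,\\
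-\sigma^+1_S(e)v(2e)&\text{in type }C,\\
\sigma^-1_S(e)v(2e)-\sigma^+v_0(e)&\text{in type }D.
\end{cases}
\]
In type $D$ one has $\sigma^+=\sigma^-\neq0$ if $0\in S$. If $0\notin S$, exactly
one of $\sigma^\pm$ is non-zero, and both possibilities occur.

These expressions vanish in case (d). They also vanish for $B_2$, $p=2$,
$\nu=(2,1)$, which is the first case of (f).

Conversely, suppose that $\Theta=0$ and that $\lambda$ is not $p$-small. Take
$a=a_1$. In type $B$ we have $2a_1>p$, and $e=p/2$ gives $p/2\in S$. So
$a_1+a_2>p$ in all three types, and $\lambda$ is periodic.
\begin{itemize}
\item In type $B$ with $p=2$, the value $e=2$ would give $t(x)\neq0$. So
$a_1\le2$ and $\nu=(2,1)$.
\item In type $C$, taking $e=a_j$ shows that $p\nmid2a_j$ for $j\ge2$.
\item In type $D$ with $0\in S$, the value $e=2<a_1$ excludes $p=2$.
\item In type $D$ with $0\notin S$, we get $v_0(e)=0$ for $e<a_1$, so $a_1\le p$.
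Periodicity excludes $a_1=p$, and $p$ is odd since $a_1>3$. As $p/2<a_1$, we
also get $p/2\notin S$.
\end{itemize}
So we are in case (d) or (f).

\subsection{Types $B$, $C$, $D$: the other parabolic subgroups.}\label{other}
Assume that $\Theta=0$ and $P\ne P_1$. In type $D$, by \ref{odd} and the diagram
automorphisms, we may suppose that $r\ge5$ and $\eta=(1,\dots,1)$. Since
$B_2=C_2$, we may suppose that $P=B$ if $r=2$. Let $\Sigma\subset W$ be the group
of sign changes $s=(s_1,\dots,s_r)$.

Suppose first that the non-zero coordinates of $\eta$ are distinct. Then the type
is $B$ or $C$, and $\eta_1>\eta_2>0$. The function
$\sum_{s\in\Sigma}s_1f_{s\eta}$ is a positive multiple of
$\beta\mapsto\mathrm{sign}(\beta,\eps_1)$. The function
$\sum_{s\in\Sigma}s_2f_{s\eta}$ vanishes at $\pm\eps_1\pm\eps_2$, and elsewhere it
is the same multiple of $\mathrm{sign}(\beta,\eps_2)$. The conjugates of these
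two functions span all odd functions, so $\lambda$ is $p$-small.

Otherwise $r\ge3$, and some conjugate $y$ of $\eta$ has $y_1=y_2>0$. Then
$\sum_{s\in\Sigma}s_1s_2f_{sy}$ is a positive multiple of
$\beta\mapsto(\beta,\eps_1)(\beta,\eps_2)$. In type $D$ this uses $r\geq5$, which
ensures that any four of the $s_i$ are independent. By (8) and (9),
\[
v(n)=v(n')\ \text{ for every triple, unless $\kappa=1$ and $cd=0$.} \tag{11}
\]
Suppose that $\lambda$ is not $p$-small. If $a_1+a_2\le p$, the type is $B$ and
all pairs have short roots. Then Lemma \ref{odd}\,a) says that every $g_x$ is
even, contrary to (4). So $a_1+a_2>p$.

\emph{Let $\kappa\ne1$.} By (11), every number $a_i\pm a_j>p$, $i<j$, lies in
$p\ZZ$. Thus $a_1+a_2\ge2p$, so $a_1>p$, and $a_j\equiv-a_1$ modulo $p\ZZ$ for all
$j\ge2$. By (5), $a_j-a_{j+1}=p$ for $j\ge2$. Hence $a_2+a_3>p$, so
$2a_2\equiv0$. It follows that $a_1-a_2=p$ and $2a_r\equiv0$. In type $D$, the
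inequality $a_{r-1}+a_r>p$ contradicts (5). In types $B$ and $C$, (5) leaves
$\nu=p\rho$, or type $C$ with $p=2$ and $a_r=1$. The latter is excluded by (11)
applied to the triple $(5,-1,2)$.

So $\nu=p\rho$. Unless $R=C_r$ and $P=P_r$, some conjugate of $\eta$ defines a
non-abelian nilradical in the Levi subsystem of type $B_2=C_2$. For these
nilradicals, namely those of $B$ and of $P_1$ in $C_2$, we have seen that
$\Theta\ne0$ when $\nu=p\rho$. By Lemma \ref{levi}, we get $R=C_r$ and $P=P_r$.

\emph{Let $\kappa=1$}, so that $a_r=0$. By (11) with $n=p$, a sum $a_i+a_j>p$,
$i<j$, is divisible by $p$ unless $a_i$ or $a_j$ equals $p$. If $a_1>p$, this gives
$p\mid a_1$, then $p\mid a_j$ for all $j$, and so $\nu=p\rho$ by (5). If
$a_1\le p$, all these sums are $<2p$. Then $a_1=p$ and $a_2+a_3\le p$, which is
case (e).

In the two cases where $\nu=p\rho$ survives, $\fn$ is abelian. By Lemma
\ref{steinberg}, $\Theta$ then vanishes for $\nu=\rho$, which is not of the form
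(e) for $r\ge5$. So the weight $0$ is $p$-small, and we are in case (b).

\subsection{Type $E$.}
Assume that $\Theta=0$. By \ref{odd}, we may suppose that $\fn$ is abelian. Then
$R=E_r$ with $r=6$ or $7$, and we scale $\eta$ so that
$2f_\eta(\beta)=(\beta,\eta)+(\beta,\eta)^2$. In these types, the symmetric square
of the reflection representation is the sum of the trivial representation and an
irreducible one. So Lemma \ref{odd}\,c) shows that $\mathcal F$ contains all
linear and all quadratic forms.

By Lemma \ref{levi}, on a Levi subsystem $D_s$, $s\ge5$, the sum $\Theta$ vanishes
for both $P_1$ and $P_s$. Case (e) violates (10) for $s\geq5$, because
$a_2<p-a_4<a_1$. So on $D_s$ either $\lambda$ is $p$-small or $\nu=p\rho$.

We prove the same alternative for $E_r$, first for $r=6$ and then for $r=7$. Let
$R'$ be generated by $\Delta\setminus\{\alpha_r\}$. It has type $D_5$ or $E_6$, so
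the alternative holds on $R'$. If $\nu=p\rho$ on $R'$, then $\lambda$ is not
$p$-small on the subsystem $D_{r-1}$ generated by $\Delta\setminus\{\alpha_1\}$.
So $\nu=p\rho$ there too, and hence on $R$.

Suppose now that $\lambda$ is $p$-small on $R'$ but not on $R$. Choose a pair
$(\alpha,n)$ with $q$ minimal, and let $x=\nu-n'\alpha=s_\alpha(\nu-n\alpha)$. The
root $\alpha$ is not simple, by (5), and its coefficient on $\alpha_r$ is $1$. If
$\gamma\in\Delta$ and $\langle\alpha,\gamma^\vee\rangle=1$, then $m_\gamma\ge n'$,
since otherwise $(\alpha-\gamma,n)$ would be a pair with smaller $q$. Thus $x$ is
dominant. This holds for every minimal pair, so no other pair contributes to
$g_x$, and
\[
g_x=-v(n)\sum_{u\in W_x}\sg(u)\,\delta_{-u\alpha}.
\]
The group $W_x$ is generated by the reflections in the simple roots
$\gamma_1,\dots,\gamma_j$ with $\langle\alpha,\gamma_i^\vee\rangle=1$ and
$m_{\gamma_i}=n'$. These roots are orthogonal. Indeed, two adjacent ones would
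have sum $\alpha$, which gives $n'=n\ge p$; but one of them lies in $R'$, whose
simple roots satisfy $m_\gamma<p$.

If $j=0$, then $g_x$ is not orthogonal to $(\cdot,\alpha)$. If $j=1$ or $2$, it is
not orthogonal to $\prod_i(\cdot,\gamma_i)$. Hence $j\ge3$. The root
$\alpha-\gamma_1-\gamma_2-\gamma_3$ has product $-1$ with $\alpha^\vee$, so
$2\alpha-\gamma_1-\gamma_2-\gamma_3$ is a root. Its coefficient on $\alpha_r$ is
at most $1$, so we may assume that $\gamma_1=\alpha_r$. Now $\alpha-\alpha_r$ lies
in $R'$ and $m_{\alpha-\alpha_r}=n\ge p$, so it is the highest root of $R'$. But
it has positive product with both $\gamma_2$ and $\gamma_3$, which is impossible
in $D_5$ and $E_6$.

This proves the alternative. As before, Lemma \ref{steinberg} shows that we are in
case (a) or (b).

\subsection{Type $F_4$.}
Assume that $\Theta=0$. Write $\nu=(a_1,a_2,a_3,a_4)$, with $a_2>a_3>a_4>0$ and
$a_1>a_2+a_3+a_4$. Some conjugate of $\eta$ has at least two non-zero coordinates
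among the last three. On the Levi subsystem $B_3$, it defines a proper parabolic
subgroup other than $P_1$. The same holds for $C_3$, by the similarity which
exchanges long and short roots. By \ref{levi} and \ref{other}, $\lambda$ is
$p$-small on $B_3$. This excludes $\nu=p\rho$ on $C_3$, so $\lambda$ is $p$-small
there too. That is,
\[
2a_2\le p,\qquad a_1-a_2+a_3+a_4\le p .
\]
It follows that $m_{\eps_1}=2a_1<3p$, and that $m_\alpha\le2p$ for the other
roots. So every pair has $n=p$, except possibly $(\eps_1,2p)$.

The long positive roots outside $B_3$ and $C_3$ are $\eps_1+\eps_2$,
$\eps_1\pm\eps_3$ and $\eps_1\pm\eps_4$. The short ones are $\eps_1$ and
$\frac12(1,1,\pm1,\pm1)$. In each list the $m_\alpha$ are distinct. So, for each
orbit $\Omega$, at most two pairs with root in $\Omega$ have a given value of $q$.

We claim that if $N_\Omega\subseteq\mathcal F$, no pair has its root in $\Omega$.
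Otherwise, by (4), the odd part of some $g_x$ is on $\Omega$ a non-zero linear
form. This form is anti-invariant under $W_x$, so $|W_x|\le2$. By (3), it is then
non-zero on at most $8$ roots of $\Omega$. But a non-zero linear form is non-zero
on at least $12$ roots of $\Omega\cong D_4$. This proves the claim.

By Lemma \ref{odd}\,b), $N_\Omega\subseteq\mathcal F$ unless $\eta$ is
proportional to a minuscule coweight of $\Omega$, that is, to a root of the other
length. Suppose that $\lambda$ is not $p$-small. Then $(\eps_1,p)$ is a pair, so
$\eta$ is proportional to a long root. Hence no pair has a long root, that is,
$a_1+a_2\le p$. The pair $(\eps_1,p)$ is now isolated, and $\nu-p\eps_1$ is
conjugate to $(p-a_1,a_2,a_3,a_4)$, where $p-a_1\ge a_2$. A positive root
orthogonal to this vector is $\eps_1-\eps_2$ or $\frac12(1,-1,-1,\pm1)$, and these
three possibilities exclude one another. This contradicts Lemma \ref{odd}\,a). So
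$\lambda$ is $p$-small.

\subsection{Type $G_2$.}
Let $m_{\alpha_1}=pa$ and $m_{\alpha_2}=pb$, where $\alpha_1$ is short, of length
$1$. Assume that $\Theta=0$ and that $\lambda$ is not $p$-small. By (5),
$0<a,b\le1$. The pairs correspond to the positive entries in the following table
of the values of $q/p^2$.
\[
\begin{array}{c|cccc}
&n=p&n=2p&n=3p&n=4p\\\hline
2\alpha_1+\alpha_2&2a+3b-1&4a+6b-4&6a+9b-9&8a+12b-16\\
\alpha_1+\alpha_2&a+3b-1&2a+6b-4&3a+9b-9&\\
3\alpha_1+2\alpha_2&3a+6b-3&6a+12b-12&&\\
3\alpha_1+\alpha_2&3a+3b-3&&&
\end{array}
\]
Every non-zero vector has a stabilizer of order at most $2$. So, by Lemma
\ref{odd}\,a), each positive entry equals an entry of another row.

For the entry $2a+3b-1$ this gives $b=1$, or $a+3b=2$, or $4a+9b=11$. In each case
$a+3b\ge2$, so the entry $3a+6b-3$ is positive. It gives $a=1$ or $a+3b=2$. If
$a+3b=2$, the entry $a+3b-1$ gives $a=1/2$ or $a=1$. The value $b=7/9$ is
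impossible because $pb\in\ZZ$. So $(a,b)$ is $(1,1)$, or $(\frac12,\frac12)$ with
$p=2$, or $(1,\frac13)$ with $p=3$.

Place the roots in the complex plane, and let $\beta_j$ be the root of argument
$j\pi/6$, short for $j$ even. We arrange that $\nu=p(a\beta_0+b\beta_1)$. Then
$\sg$ is $1$ on the rotations of $\nu$ by multiples of $\pi/3$, and $-1$ on their
complex conjugates. Write $\delta_j=\delta_{\beta_j}$.

If $(a,b)=(1,1)$, one finds
\[
g_{2p\beta_0}=\delta_2-\delta_3+\delta_9-\delta_{10}+v(3p)(\delta_4-\delta_8).
\]
Its product with $f_y$ is $v(3p)\neq0$ on the closed chamber
$\pi/3\le\arg y\le\pi/2$. So $\Theta\ne0$.

If $(a,b)=(\frac12,\frac12)$, one finds
$g_{\beta_3}=-\delta_0+\delta_6-2\delta_8+2\delta_{10}$. Its product with $f_y$ is
$\pm1$ on the closed chamber $0\le\arg y\le\pi/6$. So $\Theta\ne0$.

If $(a,b)=(1,\frac13)$, then $|\nu|^2=21$ and $q$ takes the values $9$ and $18$.
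Up to $W$, the non-zero functions $g_x$ are
\[
g_{2\beta_3}=-\delta_0+\delta_6-\delta_7+\delta_{11},\qquad
g_{\beta_3}=\delta_2-\delta_4+\delta_7-\delta_8+\delta_{10}-\delta_{11}.
\]
The first has product $-1$ with $f_y$ for $\pi/3\le\arg y<\pi/2$. Both are
orthogonal to $f_{\beta_j}=\delta_{j-2}+\dots+\delta_{j+2}$ for every odd $j$. So
$\Theta=0$ exactly when $\eta$ is proportional to a long root. This is the second
case of (f), and the proof of Proposition \ref{list} is complete.

\section{BGG complexes as direct summands of standard complexes}

\subsection{Central elements.}\label{centre}
In \ref{centre} and \ref{split} we assume that $G=GL_r$, or that $G$ is simple,
simply connected and not of type $A$, and $p$ is good. Then $X/\ZZ R$ has no
$p$-torsion.

For a $P$-module $Y$, let $I(Y)=U(\fg)\otimes_{U(\fp)}Y$. Put
$Y^i=\Lambda^i(\fg/\fp)\otimes V$. The standard complex $I(Y^\bullet)$ of
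\cite[\S\,2.2]{PT} is a $U(\fn)$-free resolution of $V$, and its complex of
$\fn$-coinvariants is $C_\bullet$. Let $\Xi$ be the set of highest weights of the
$L_\QQ$-constituents of $Y^\bullet_\QQ$. Each $I(Y^i)_\QQ$ has a filtration with
quotients $M_\QQ(\xi)$, $\xi\in\Xi$. An element $z\in U(\fg)^G$ acts on
$M_\QQ(\xi)$ by a scalar $\chi_\xi(z)\in A$.

\begin{lem}
{\rm a)} There is $z\in U(\fg)^G$ such that $\chi_\lambda(z)=1$, and
$\chi_\xi(z)=0$ for all $\xi\in\Xi$ outside $W\cdot\lambda+pX$.

{\rm b)} Every level of $H_*(\fn,V_k)$ is the level of an element of
$\Xi\cap(W\cdot\lambda+p\ZZ R)$.
\end{lem}

\begin{proof}
Under our assumptions, the Harish-Chandra map identifies $U(\fg_k)^G$ with the
polynomial functions on $X\otimes k$ which are invariant under the dot action
(\cite{KW}, \cite[\S\,9]{Ja2}). Moreover, the symmetric powers of
$\fg_k\cong\fg_k^*$ have good filtrations \cite[\S\,4]{AJ}. So $H^1(G,-)$
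vanishes on each term of the PBW filtration, over $k$ and hence over $A$.
Therefore $U(\fg)^G\to U(\fg_k)^G$ is onto.

The invariants of a finite group separate its orbits. So for
$\xi\notin W\cdot\lambda+pX$ there is $z_\xi\in U(\fg)^G$ such that
$\chi_\lambda(z_\xi)-\chi_\xi(z_\xi)$ is a unit. Let $z$ be the product of the
elements $(z_\xi-\chi_\xi(z_\xi))/(\chi_\lambda(z_\xi)-\chi_\xi(z_\xi))$ over these
$\xi\in\Xi$. This proves a).

The action of $z$ on $I(Y^\bullet)$ lifts the identity of $V$. So its action on
$C_\bullet$ is homotopic to the identity. It is nilpotent on each level which
contains no element of $\Xi\cap(W\cdot\lambda+pX)$. Since
$\Xi\subset\lambda+\ZZ R$ and $pX\cap\ZZ R=p\ZZ R$, this proves b).
\end{proof}

\subsection{}\label{split}
Consider the following condition.
\begin{itemize}
\item[$(*)$] Every $\xi\in X_L^+\cap(W\cdot\lambda+p\ZZ R)$ with
$\xi+\rho\in\conv(W\nu)$ lies in $W\cdot\lambda$.
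\end{itemize}

\begin{prop}
If $(*)$ holds, then {\rm(i)} and the conclusion of Theorem \ref{T4} hold.
\end{prop}

\begin{proof}
Take $z$ as in Lemma \ref{centre}. By $(*)$, for $\xi\in\Xi$ the scalar
$\chi_\xi(z)$ is $1$ if $\xi\in W\cdot\lambda$, and $0$ otherwise. So
$z^m(1-z)^m$ kills $I(Y^\bullet)$ for some $m\geq1$. Choose $f\in\ZZ[t]$ congruent
to $0$ modulo $t^m$ and to $1$ modulo $(1-t)^m$. Then $\pi=f(z)$ acts as an
idempotent, and $\pi I(Y^\bullet)$ is a direct summand subcomplex which still
resolves $V$.

As $p$ does not divide the ratio of the square lengths of two roots, an invariant
form identifies the $P_A$-modules $\fg/\fp$ and $\fu^*$. Thus
$Y^i=\Hom(\Lambda^i\fu,V)$, and the coboundary $\partial:Y^i\to Y^{i+1}$ of
$\fu$-cohomology is a map of $P$-modules. Let $Z^i$ be its kernel,
$B^i=Y^i\cap\partial Y^{i-1}_\QQ$, and $E^i=Z^i/B^i$. Then $E^i$ is a lattice in
$H^i(\fu,V_\QQ)$, so the unipotent radical of $P$ acts trivially on it.

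By \ref{kostant}, the constituents of $Y^i_\QQ$ with highest weight in
$W\cdot\lambda$ are exactly those of $E^i_\QQ$. The functor $I$ is exact and
preserves torsion-freeness. Hence $\pi$ is zero on $I(B^i)$ and on $I(Y^i/Z^i)$,
and it is the identity on $I(E^i)$. Therefore
\[
\pi I(Y^i)=\pi I(Z^i)\cong I(E^i). \tag{12}
\]

It remains to identify $E^i$. The $\fn$-coinvariants of $\pi I(Y^\bullet)$ form a
complex with terms $E^i$. Its differential is zero, because $E^i_\QQ$ and
$E^{i-1}_\QQ$ have no common constituent. So $E^i\cong H_i$. Each composition
factor of $Q_i$ is then one of $E^i\otimes k$, hence one of some
$V_k^L(w\cdot\lambda)$. By the linkage principle for $L$ \cite[II.6.13]{Ja} and by
$(*)$, its highest weight lies in $W\cdot\lambda$. By \ref{kostant} this is
impossible. So $Q_i=0$ and $E^i\cong K_i$, which proves (i).

The standard complex for $\Dist(G_A)$ is another lattice in the complex
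$I(Y^\bullet)_\QQ$, and it is stable under $\pi\in U(\fg)$. The functor
$\Dist(G_A)\otimes_{\Dist(P_A)}-$ is exact and preserves torsion-freeness. So the
proof of (12) applies to it without change.
\end{proof}

\subsection{Cases (a) and (e). Proof of Theorem \ref{T4}.}\label{small}
By \ref{notation}, we may assume that $R$ is irreducible. If $\lambda$ is
$p$-small, then $p\ge h-1$, so $p$ is good and we may choose $G$ as in
\ref{centre}. Let $x\in\conv(W\nu)\cap(W\nu+p\ZZ R)$. Its dominant conjugate $x^+$
satisfies $0\le\langle x^+,\alpha^\vee\rangle\le p$ for all $\alpha\in R^+$. This
closed alcove is a fundamental domain for $W\ltimes p\ZZ R$, so $x^+=\nu$. Thus
$(*)$ holds. This proves (i) in case (a), and Theorem \ref{T4}.

In case (e), $p$ is odd, since $p\ge r-1$. Let $\xi$ be as in $(*)$ and
$x=\xi+\rho$. Two coordinates of $x$ are divisible by $p$. They are distinct,
because $x$ is regular for $R_L=\{\eps_i-\eps_j\}$, so one of them is $\pm p$.
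Thus $x^+=(p,x')$ lies on the face of $\conv(W\nu)$ where the first coordinate is
maximal.

Let $R'=D_{r-1}$, with Weyl group $W'$, and $\nu'=(a_2,\dots,a_r)$. Then
$x'\in\conv(W'\nu')$ and $x'-\nu'\in\ZZ R'$. The coordinates of $x'$ and $\nu'$
agree modulo $p$, up to order and signs. As $a_r=0$ and $p$ is odd, it follows
that $x'\in W'\nu'+p\ZZ R'$. Since $a_2+a_3\le p$, the previous paragraph gives
$x'=\nu'$. So $(*)$ holds, and (i) is proved in case (e).

\section{The remaining weights}

In cases (b), (c), (d) and (f) we have $\Theta=0$, by Proposition \ref{list}. So
Theorem \ref{T3} gives
\[
\sum\nolimits_i(-1)^i\ch Q_i=0. \tag{13}
\]
We first deduce that $Q=0$, and then construct the resolution. Let $N=\rk\fn$.

\subsection{Levels.}\label{levels}
\begin{lem}
Assume {\rm(13)}, and suppose that the levels of $H_*(\fn,V_k)$ are among
$c_0>\dots>c_M$.

{\rm a)} If no level occurs in $H_i(\fn,V_k)$ for two values of $i$, then $Q=0$.
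This is the case if $M=N$.

{\rm b)} Suppose that $M=N+1$, and that $H_i\otimes\QQ$ has level $c_{i+1}$ for
$i>N/2$. Then $H_i$ is torsion-free for $i\ge(N-1)/2$.
\end{lem}

\begin{proof}
The space $H_i(\fn,V_k)$ is the space of generators of the $i$-th term of a
minimal graded free $U(\fn_k)$-resolution of $V_k$. It is non-zero for $i=N$,
because $V_k$ has $\fn$-invariants, and hence for $0\le i\le N$. By minimality,
its largest level strictly decreases with $i$. The same is true of its smallest
level, since $H_i(\fn,V_k)$ is dual to $H_{N-i}(\fn,V_k^*)$, up to a fixed twist.
So the levels of $H_i(\fn,V_k)$ are among $c_i,\dots,c_{i+M-N}$.

Every level of $Q_i$ is a level of $H_i\otimes k\subseteq H_i(\fn,V_k)$. Under the
hypothesis of a), there is thus no cancellation in (13), and $Q=0$.

Torsion in $H_i$ contributes to both $H_i(\fn,V_k)$ and $H_{i+1}(\fn,V_k)$. In case
b) it therefore has level $c_{i+1}$. If $i+1>N/2$, the whole of $H_{i+1}$ then has
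level $c_{i+2}$, so the level $c_{i+1}$ occurs in no $H_j$ with $j\neq i$. By (13),
$Q_i$ is zero at this level. The torsion of $H_i$ injects into $Q_i$, so it is
zero.
\end{proof}

\subsection{Cases (b) and (d).}\label{bd}
In case (b), $V_k$ is the Steinberg module. It is free, on its top level, over the
restricted enveloping algebra $k[y_1,\dots,y_N]/(y_1^p,\dots,y_N^p)$ of $\fn_k$
\cite[II.3.18]{Ja}. All the $y_j$ lower the level by the same amount, say $1$. The
Koszul complex on $y_1^p,\dots,y_N^p$ shows that $H_i(\fn,V_k)$ has the single
level $(\nu,\eta)-ip$. So $Q=0$ by Lemma \ref{levels}\,a).

In case (d), take $\eta=\eps_1$. By Lemma \ref{centre}\,b), the levels of
$H_*(\fn,V_k)$ lie in $(S+p\ZZ)\cap[-a_1,a_1]\subseteq S^\circ$. In type $B$ they
are not integers, so they lie in $S$, which has $2r=N+1$ elements. In type $D$
with $0\in S$, the set $S$ has $2r-1=N+1$ elements. In these two cases $Q=0$ by
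Lemma \ref{levels}\,a).

In type $C$, and in type $D$ with $0\notin S$, the set $S^\circ$ has $N+2$
elements. By Kostant's theorem, $H_{N+1-j}\otimes\QQ$ has level $-a_j$ when
$N+1-j>N/2$. So Lemma \ref{levels}\,b) applies.

Moreover, $V_k$ is simple in these cases. Indeed, let $\mu$ be the highest weight
of a composition factor. By the linkage principle, the coordinates of $\mu+\rho$
lie in $S^\circ$. Their absolute values are distinct, and non-zero in type $C$. So
$|\mu+\rho|=|\nu|$, and $\mu=\lambda$.

It follows that $V^*=V(-w_0\lambda)$, and $-w_0\lambda$ has the same set $S$. By
Poincar\'e duality, the torsion of $H_i(\fn,V)$ is dual to that of
$H_{N-1-i}(\fn,V^*)$. Applying Lemma \ref{levels}\,b) to both $V$ and $V^*$, we see
that all the $H_i$ are torsion-free. Now Kostant's theorem shows that no level
occurs in two degrees, and so $Q=0$.

\subsection{Case (f).}
For $B_2$, the module $V$ is minuscule and self-dual, $N=3$, and the levels of
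$C_\bullet$ lie in $S^\circ=\{0,\pm1,\pm2\}$. The last argument of \ref{bd} gives
$Q=0$.

For $G_2$, we measure levels by the \emph{depth}
$\langle\lambda-\xi,\theta^\vee\rangle$ of a weight $\xi$, where $\theta$ is the
highest root. In characteristic $3$, the two short root vectors $y_1,y_2$ of
$\fn_k$ span a central ideal $\fa$, and each of them raises the depth by $1$. The
quotient $\fn_k/\fa$ is the Heisenberg algebra of dimension $3$, generated in
depth $1$. Its homology has depths $0,1,3,4$ in degrees $0,1,2,3$.

By \cite[\S\,11]{St}, the Steinberg module, of dimension $3^6$, is the tensor
product of the simple module of highest weight $\lambda$ and its pull-back by the
special isogeny. So this simple module has dimension $27$ and equals $V_k$. The
algebra $\fa$ kills the second factor. Hence $V_k$, like the Steinberg module, is
free over $k[y_1,y_2]/(y_1^3,y_2^3)$. It has rank $3$, so it is generated by its
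part of depth $0$, which has dimension $3$.

Thus $H_j(\fa,V_k)$ has depth $3j$ for $j=0,1,2$, and $\fn_k/\fa$ acts trivially on
it. By the Hochschild-Serre spectral sequence, the depths and degrees in
$H_*(\fn,V_k)$ are among the following.
\[
\begin{array}{c|cccccccc}
\text{depth}&0&1&3&4&6&7&9&10\\\hline
\text{degrees}&0&1&1,2&2,3&2,3&3,4&4&5
\end{array}
\]
Over $\QQ$ the depths are $0,1,4,6,9,10$. So in depth $3$ the homology $H_*$ is
torsion, and it can occur only in degree $1$. By (13) it vanishes. The same holds
for depth $7$, with degree $3$. There remain $6=N+1$ levels, and Lemma
\ref{levels}\,a) gives $Q=0$.

\subsection{Case (c).}
Let $G=GL_r$ and use the notation of \ref{typeA}. Consider the sets of $r$ numbers
$\le a_1$ which have the same residues modulo $p$ as $S$, with multiplicities. By
(7), $S$ is the only one with maximal sum. So $V_k$ is simple by the linkage
principle, and $V\cong V^\tau$.

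We use induction on the size of the $p$-core. If it is empty, $V$ has rank one and
$H_i=\Lambda^i(\fn)\otimes V$ is a Weyl module, so $Q=0$. Otherwise, let $s$ be the
number of $i$ with $\lambda_i<\lambda_1$, and put
$\lambda'=\lambda+\eps_{r-s+1}+\dots+\eps_r$. Passing to $\lambda'$ removes the
first column of the partition, which leaves a $p$-core. Let $C'_\bullet$ and
$K'_\bullet$ be the complexes attached to $\lambda'$. By induction, they are
quasi-isomorphic.

Let $E$ be the $s$-th exterior power of the dual of the natural representation.
Then $V(\lambda')\otimes E$ has highest weight $\lambda$ and is isomorphic to its
contravariant dual. So there are maps
$V\to V(\lambda')\otimes E\to V^\tau\cong V$ which are bijective on the
$\lambda$-weight spaces. Hence $V$ is a direct summand of $V(\lambda')\otimes E$.

Let $\xi\in X_L^+$ with $\xi\notin W\cdot\lambda$. For a bounded complex $Y$ of
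$L_A$-modules, put
\[
\mathcal E(Y)=\RHom_{L_A}(Y,V^L(\xi)^\tau).
\]
We use two standard facts \cite[II.B.4, II.6.20--21]{Ja}. First,
$\mathcal E(V^L(\mu))$ is $A$, in degree $0$, if $\mu=\xi$, and is zero otherwise.
Secondly, let $Y$ be a simple $L_k$-module of highest weight $\mu$. Then
$H^j\mathcal E(Y)=\Ext^{j-1}_{L_k}(Y,V^L_k(\xi)^\tau)$. These groups vanish unless
$\mu\ge\xi$, and for $\mu=\xi$ they reduce to $k$, for $j=1$. The alternating sum
of their dimensions is minus the coefficient of $\ch V^L(\xi)$ in $\ch Y$.

The module $E$ has two levels $E_1$ and $E_2$, which are minuscule $L$-modules. The
Chevalley-Eilenberg complex of $V(\lambda')\otimes E$ is an extension of the two
complexes $C'_\bullet\otimes E_j\simeq K'_\bullet\otimes E_j$. By Pieri's rule,
each $K'_i\otimes E_j$ has a filtration by distinct Weyl modules. For fixed $j$,
different values of $i$ give different levels. So
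$\mathcal E(K'_\bullet\otimes E_j)$ is zero or a shift of $A$. Passing to a direct
summand, we obtain
\[
\dim_kH^*\bigl(\mathcal E(C_\bullet)\otimes^{\bf L}_Ak\bigr)\le2 .
\]

On the other hand, $\mathcal E(C_\bullet)=\mathcal E(C_\bullet/K_\bullet)$ has
cohomology of finite length. By the inequality, at most one of its cohomology
groups is non-zero. Its Euler characteristic is zero, by (13). Hence
$\mathcal E(C_\bullet/K_\bullet)=0$.

If $Q\ne0$, take for $\xi$ a maximal weight of $Q$. Then each $\mathcal E(Q_i)$ is
concentrated in degree $1$, and at least one of them is non-zero. So
$\mathcal E(C_\bullet/K_\bullet)\ne0$, a contradiction. Therefore $Q=0$.

\subsection{Construction of the resolution.}\label{resolution}
\begin{prop}
Suppose that $Q=0$ and that, for each $i$, the weights $w\cdot\lambda$,
$w\in W^L(i)$, are pairwise incomparable in the dominance order. Then {\rm(i)}
holds.
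\end{prop}

\begin{proof}
Let $D_{\bullet,\QQ}$ be a resolution of $V_\QQ$ with terms
$\bigoplus_{w\in W^L(i)}M_\QQ(w\cdot\lambda)$. It exists by \cite{Le}, or by
\ref{small} applied to a large prime. We rescale the highest weight vectors
inductively, so that the lattices $D_i=\bigoplus M(w\cdot\lambda)$ which they
generate form a resolution of $V$.

Take $D_0=M(\lambda)$. It maps onto $V$ because $Q_0=0$. Suppose that
$D_{i-1}\to\dots\to D_0\to V\to0$ is exact, and let $Y\subseteq D_{i-1}$ be the
kernel of its first map. The map $Y/\fn Y\to D_{i-1}/\fn D_{i-1}$ has kernel
$H_i$. It is zero over $\QQ$ and its target is torsion-free, so it is zero. Thus
$Y/\fn Y\cong H_i=K_i$.

In particular, each weight of $Y$ is $\le w\cdot\lambda$ for some $w\in W^L(i)$. By
incomparability, $Y_{w\cdot\lambda}$ maps isomorphically onto
$(K_i)_{w\cdot\lambda}\cong A$, and the $w\cdot\lambda$-weight space of
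$D_{i,\QQ}$ is a line. Rescale the highest weight vector of
$M_\QQ(w\cdot\lambda)$ so that it maps to a generator of $Y_{w\cdot\lambda}$. Then
$D_i$ maps into $Y$, and onto $Y/\fn Y$. By the graded Nakayama lemma it maps onto
$Y$.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}.}
We check the incomparability condition in cases (b), (c), (d) and (f). In case
(b), the weights $w\cdot\lambda$, $w\in W^L(i)$, have the same level. If two of
them were comparable, their difference would be a sum of positive roots of $L$.
This is impossible, as the vectors $w\nu$ are strictly $L$-dominant and have the
same norm. In the other cases $W^L(i)$ has at most one element, except for
$i=r-1$ in type $D_r$. There the two weights differ by
$\pm2a_r\eps_1+2a_{r-1}\eps_r$, whose coefficients on $\alpha_{r-1}$ and
$\alpha_r$ have opposite signs.

By \ref{small} and Proposition \ref{resolution}, statement (i) therefore holds in
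all the cases (a)--(f).

By Lemma \ref{kostant} and Theorem \ref{T3}, we have
(i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) $\Leftrightarrow$ (iv) $\Rightarrow$ (v).
Assume (v). By Lemma \ref{levi} and Proposition \ref{list}, every component of $R$
not contained in $R_L$ falls under one of (a)--(f). So (i) holds for each
component, and hence for $G$ by taking tensor products. This proves both theorems.

\subsection{Homology of the groups $U_P^-(\ZZ)$.}
We end with the corresponding extension of the theorem of \cite{PT} on discrete
groups.

\begin{cor}
Under the conditions of Theorem \ref{T1}, each $H_i(U_P^-(\ZZ),V(\lambda))$ is
$A$-free, and has a filtration by $L(\ZZ)$-submodules with associated graded
$\bigoplus_{w\in W^L(i)}V^L(w\cdot\lambda)$.
\end{cor}

\begin{proof}
For every $\lambda\in X^+$, \cite[\S\,3.8]{PT} provides a finitely convergent
spectral sequence of $L(\ZZ)$-modules from $H_*(\fn,V)$ to $H_*(U_P^-(\ZZ),V)$,
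and shows that these two $A$-modules have the same rank. By (iii) the first is
free, so all the differentials vanish.
\end{proof}

\end{document}
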